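\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Oo{{\mathcal O}}
\def\Kb{{\overline K}}
\def\eps{\varepsilon}
\def\rank{\operatorname{rank}}
\def\dlog{d\log}

\title{The Mordell--Weil groups of cyclic multiple planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over $\CC(x,y)$. We prove
that there is an integer $N$ such that every point of $E$ over a
cyclic multiple plane $z^n=f(x,y)$ is already defined over
$z^{\gcd(n,N)}=f(x,y)$. The integer does not depend on the branch
curve, which may be any reduced curve not contained in a finite union
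of fibres of the $j$-invariant. For $n$ prime to $6$, the rank is
bounded independently of both $n$ and the branch curve.
\end{abstract}

\section*{Introduction}

Let $f\in\CC[x,y]$ be a squarefree polynomial of degree $b\geq1$, with
zero curve $B\subset\PP^2$. Put $K=\CC(x,y)$ and $K_n=K(f^{1/n})$, and
let $S_n$ be a smooth projective model of $K_n$. Zariski's computation
of the irregularity of $S_n$ in \cite{Za2} contains a uniformity
statement. If $B$ is irreducible, transverse to the line at infinity,
and has only nodes and cusps, then
\[
  q(S_n)=q(S_{\gcd(n,6)}),
\]
whatever the degree of $B$. The integer $6$ is supplied by the cusp.
For other singularities, the formula of \cite{Na} replaces it by the
denominators of the jumping numbers. Oka's curves, treated in
\cite{Na}, show that no single integer serves for all branch curves.

The irregularity governs the points of constant abelian varieties over
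$K_n$. In this paper we prove that, for an elliptic curve with
non-constant $j$-invariant, a single integer does exist, with no
restriction on the singularities of $B$ or on its position. An
irreducible plane curve is called \emph{horizontal} if $j$ is not
constant on it, and \emph{vertical} otherwise.

\begin{main}[\ref{th:main}]
Let $E$ be a non-isotrivial elliptic curve over $K$. There are
integers $N$ and $c$, depending only on $E$, such that for every
squarefree $f$ whose curve has a horizontal component:
\begin{enumerate}
\item $E(K_n)=E(K_{\gcd(n,N)})$ for every $n$;
\item $\rank E(K_n)\leq c$ for every $n$ prime to $6$.
\end{enumerate}
\end{main}

In particular, for every large prime $p$, the curve $E$ acquires no
new point over any of the fields $K(f^{1/p})$. The theorem is deduced
from two results about the characters of
$\operatorname{Gal}(K_n/K)$. When $b$ is large, the characters whose
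order exceeds an absolute constant do not occur in $E(K_n)\otimes\CC$
(Theorem \ref{th:large}), and those of order at least $4$ occur with
absolutely bounded multiplicity (Theorem \ref{th:four}).

Three lines of earlier work lead to this question. First, Zariski
showed in \cite{Za1} that $S_n$ is regular when $B$ is irreducible and
$n$ is a prime power. Recently Xie, Yu and Zheng \cite{XYZ} proved
that, for the Milnor fibre of an essential line arrangement, only
characters of order at most $5$ occur in $H^1$. The passage between
superabundances and Mordell--Weil ranks over $\CC(x,y)$ is developed
by Hulek and Kloosterman \cite{HK} and by Cogolludo-Agust\'{\i}n and
Libgober \cite{CL}.

Second, ranks in cyclic towers of complex function fields have been
studied by Shioda \cite{Sh}, Fastenberg \cite{Fa}, Silverman \cite{Si}
and Ellenberg \cite{El}, among others. There the branch locus is
fixed, as in the tower $\CC(t^{1/n})$. Here it is arbitrary, and the
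standard cohomological estimate gives only $\rank E(K_n)=O(nb)$. In
positive characteristic, ranks can be unbounded even in a single tower
\cite{Ul}.

Third, David, Fearnley and Kisilevsky \cite{DFK} conjecture that an
elliptic curve over $\QQ$ gains rank in only finitely many cyclic
extensions of a given prime degree $p\geq7$. Mazur and Rubin \cite{MR}
extend this prediction to all characters of large order. Our theorem
is a geometric statement of the same kind, for extensions that are
uniformly ramified along a reduced curve. We know of no earlier such
result that holds uniformly in the branch locus.

The argument starts from Manin's differential operators \cite{Ma}. A
character of large order has several Galois conjugates for which the
elliptic logarithm vanishes along $B$ to order almost $1$. Manin's
first order operator turns these logarithms into powers of $f$,
multiplied by functions of degree much smaller than $b$. Comparing six
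of them, we find that either the Picard--Fuchs equation is reducible or
one of the logarithms is algebraic. The use of ``small'' functions is
borrowed from value distribution theory (see \cite{Ha}, Chapter 3).
The degree count of Section \ref{s:four} is a variant of the Wronskian
arguments used there and, for foliations, in \cite{Pe}.

\begin{rem}
We do not bound the multiplicities of the characters of order $2$ and
$3$, and the method does not bound the irregularity itself. The
excluded branch curves include those obtained by pulling back both $E$
and $f$ from $\CC(t)$, a problem about which nothing is claimed here.
\end{rem}

Section \ref{s:prel} collects the properties of elliptic logarithms
that we need. Sections \ref{s:large} and \ref{s:four} contain the two
results on characters. The main theorem and an example are given in
Section \ref{s:app}.

\paragraph{Notation and conventions.}
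The curve $E$ is fixed, and $B$ is always assumed to have a horizontal
component. The degree of an element of $K$ is the degree of its polar
divisor in $\PP^2$. The elements of the algebraic closure $\Kb$ are
regarded as algebraic functions. Derivations are $\CC$-linear, and
$\varphi$ denotes Euler's function.

\section{Preliminaries}\label{s:prel}

\subsection{Periods and logarithms}

The curve $E$ is a quadratic twist of a curve defined over $\CC(j)$.
Put the Picard--Fuchs equation of the latter in normal form. We obtain
$\nu\in\CC(j)$, an invariant differential $\omega$ of $E$ over $K$,
and a function $r$ with $r^2\in K^*$, such that the periods of
$r\omega$ are functions of $j$ spanning
\[
  \Lambda=\ker\Big(\frac{d^2}{dj^2}+\nu\Big).
\]
Up to signs the monodromy group is $SL_2(\ZZ)$, so all its subgroups
of finite index act irreducibly on $\Lambda$.

\begin{lem}\label{l:riccati}
Let $\partial$ be a derivation of $\Kb$ with $\partial j=1$ that kills
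a non-constant element of $\Kb$. Then $\partial R+R^2+\nu=0$ has no
solution in $\Kb$. In particular, $\partial^2+\nu$ is injective on
$\Kb$.
\end{lem}
\begin{proof}
On a general level curve of the non-constant element, $R$ becomes an
algebraic function of $j$. Then $\exp\int R\,dj$ spans a line of
$\Lambda$ that is stable under a subgroup of finite index. For the
last assertion, take logarithmic derivatives.
\end{proof}

A \emph{frame} is a pair $(\partial,\theta)$ of commuting derivations
of $\Kb$ with $\partial j=1$, $\theta j=0$ and $\theta\neq0$. The
common kernel of $\theta$ and $\partial^2+\nu$ on germs of holomorphic
functions is $\Lambda$. The system
\begin{equation}\label{eq:system}
  \theta u=\psi,\qquad(\partial^2+\nu)u=\rho
\end{equation}
is solvable near a general point if and only if
\begin{equation}\label{eq:comp}
  (\partial^2+\nu)\psi=\theta\rho.
\end{equation}
We fix a frame $(\partial_0,\theta_0)$ defined over $K$.

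Let $L/K$ be finite. The group $E(L)$ is finitely generated \cite{LN}.
The \emph{logarithm} of $P\in E(L)$ is $u_P=\int_0^Pr\omega$,
considered modulo $\Lambda$. We extend it linearly to
$E(L)\otimes\CC$. The following facts are classical \cite{Ma}.

\begin{lem}\label{l:manin}
Let $P\in E(L)\otimes\CC$.
\begin{enumerate}
\item If $Q$ is a differential operator with coefficients in $K$ that
kills $\Lambda$, then $r^{-1}Qu_P\in L$. The map $P\mapsto r^{-1}Qu_P$
commutes with $\operatorname{Aut}(L/K)$.
\item If $u_P\in\Kb+\Lambda$, then $P=0$. The same holds over the
function field of a curve on which $j$ is not constant.
\end{enumerate}
\end{lem}
\begin{proof}
The function $r^{-1}Qu_P$ is single-valued and of moderate growth on an
open model of $L$, which gives 1. For 2, the monodromy of the logarithm
defines a homomorphism $E(L)\to H^1(\pi_1,\ZZ^2)$. A point in its
kernel is infinitely divisible, hence zero. So the homomorphism remains
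injective after tensoring with $\CC$. Now enlarge $L$ so that it
contains $r$ and a determination of $u_P$.
\end{proof}

\subsection{The eigenspaces}

Let $\eps=k/m\in(0,1)$ be a fraction in lowest terms. We denote by
$V(\eps)$ the subspace of $E(K_m)\otimes\CC$ on which the Galois group
acts as it does on $f^{-\eps}$. The representation is defined over
$\QQ$, so $q_m=\dim V(\eps)$ does not depend on $k$. With
$q_1=\rank E(K)$ we have
\begin{equation}\label{eq:rank}
  \rank E(K_n)=\sum_{m\mid n}\varphi(m)\,q_m .
\end{equation}
For $P\in V(\eps)$ and $Q$ as in Lemma \ref{l:manin}, we have
$Qu_P\in rf^{-\eps}K$.

Fix a reduced curve $\Sigma$ containing the line at infinity
$H_\infty$, with the following properties outside $\Sigma$: the curve
$E$ has good reduction, $\omega$ generates its invariant differentials,
$r$ is invertible, $j$ and $\nu$ are regular, and
$(\partial_0,\theta_0)$ is a basis of the tangent bundle.

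\begin{lem}\label{l:local}
There is a constant $c_0$, depending only on $E$, with the following
property. Let $P\in V(\eps)$. Near a general point of an irreducible
curve $\Gamma$, the logarithm $u_P$ has a determination which is
\begin{enumerate}
\item holomorphic, if $\Gamma\not\subset B\cup\Sigma$;
\item of the form $f^{1-\eps}U$ with $U$ holomorphic, if
$\Gamma\subset B$ and $\Gamma\not\subset\Sigma$;
\item a Puiseux series of order at least $-c_0$ in a local equation of
$\Gamma$, if $\Gamma\subset\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
At a place of good reduction, points extend to sections, and these
locally have holomorphic logarithms. This gives 1. In case 2 it gives a
determination that is holomorphic on the covering where $f^{1/m}$ is a
coordinate. The inertia group acts trivially on $\Lambda$. Averaging
against the character of $P$, we get a holomorphic determination that
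transforms like $f^{-\eps}$, as required.

In case 3, pass to a ramified covering on which $E$ is semistable and
the points are defined. A non-zero multiple of each point extends to a
section of the semi-abelian model, and has a holomorphic logarithm
there. This model commutes with further base change. Hence the order of
$r\omega$ relative to a generating differential, measured with the
valuation of $\Gamma$, depends only on $E$.
\end{proof}

\begin{lem}\label{l:inj}
If $m\geq3$, the map $P\mapsto\theta_0u_P$ is injective on $V(\eps)$.
\end{lem}
\begin{proof}
If $\theta_0u_P=0$, then $\rho=(\partial_0^2+\nu)u_P$ is an algebraic
function of $j$. If $\rho\neq0$, its order along a horizontal component
of $B$ is therefore $0$. But $\rho\in rf^{-\eps}K$, so this order lies
in $-\eps+\frac12\ZZ$, which does not contain $0$. Thus $\rho=0$,
$u_P\in\Lambda$ and $P=0$.
\end{proof}

\subsection{Two consequences of Manin's theorem}

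\begin{lem}\label{l:kernel}
Let $\vartheta$ be a derivation of $K$ with $\vartheta j=1$. Let
$W\subset E(L)\otimes\CC$ be a subspace on which
$P\mapsto\theta_0u_P$ is injective and $(\vartheta^2+\nu)u_P=0$. Then
$\dim W\leq4$.
\end{lem}
\begin{proof}
Since $[\vartheta,\theta_0]\in K\theta_0$, the vector
$(u,\vartheta u,\theta_0u,\theta_0\vartheta u)$, with $u=u_P$,
satisfies a first order linear system in $\vartheta$ that is
independent of $P\in W$. If $\dim W\geq5$, we obtain five algebraic
functions $\theta_0u_P$ that are independent over $\CC$ and whose
Wronskian with respect to $\vartheta$ vanishes. So $\vartheta$ kills a
non-constant element of $\Kb$, which we may assume to lie in $L$.

On a component of a very general level curve of this element, $j$ is
not constant and the restriction of $E(L)$ is injective. The equation
$(\vartheta^2+\nu)u_P=0$ says that $u_P$ restricts to an element of
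$\Lambda$. This contradicts Lemma \ref{l:manin}.
\end{proof}

The next lemma says that a logarithm cannot be deformed by varying the
exponent.

\begin{lem}\label{l:deform}
Let $(\partial,\theta)$ be a frame and let $F\in\Kb$ satisfy
$\theta F\neq0$. Let $g,h\in\Kb[\eps]$ be polynomials such that
$\psi=F^{-\eps}g$ and $\rho=F^{-\eps}h$ satisfy \eqref{eq:comp} for
every $\eps\in\CC$. Then, for rational $\eps$, every solution of
\eqref{eq:system} lies in $\Kb+\Lambda$.
\end{lem}
\begin{proof}
Let $(\partial',\theta')$ be the frame dual to $(dj,\dlog F)$. Both
$\theta'$ and $\partial'^2-\partial^2$ are left multiples of $\theta$.
Hence the system keeps its form in the new frame, and we may assume
that $\partial F=0$ and $\theta F=F$.

Subtracting from $u$ a function $F^{-\eps}U$ with $U\in\Kb[\eps]$
replaces $g$ by $g-(\theta-\eps)U$. By induction on the degree we can
thus make $g$ independent of $\eps$. Equation \eqref{eq:comp} now reads
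$(\partial^2+\nu)g=(\theta-\eps)h$. Comparing degrees in $\eps$ gives
$h=0$, and Lemma \ref{l:riccati} gives $g=0$.
\end{proof}

\section{The characters of large order}\label{s:large}

\begin{thm}\label{th:large}
There are an absolute constant $m_0$ and constants $b(E)$, $m(E)$ such
that $q_m=0$ if $m\geq m_0$ and $b\geq b(E)$, and also if $m\geq m(E)$
and $b$ is arbitrary.
\end{thm}

The branch curves of bounded degree are dealt with by linear algebra.
For those of large degree, we first show that $B$ cannot be tangent to
a vector field of small degree, and then use this repeatedly to compare
six conjugate eigenspaces.

\begin{pro}\label{p:bounded}
For every $b_0$ there is an $m_1$, depending only on $E$ and $b_0$,
such that $q_m=0$ whenever $b\leq b_0$ and $m\geq m_1$.
\end{pro}
\begin{proof}
For $P\in V(\eps)$ write $\theta_0u_P=rf^{-\eps}g$ and
$(\partial_0^2+\nu)u_P=rf^{-\eps}h$. By Lemma \ref{l:local}, $(g,h)$
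lies in $M=H^0(\PP^2,\Oo(B+c_1\Sigma))^{\oplus2}$, where $c_1$ depends
only on $E$ and $b_0$. Equation \eqref{eq:comp} takes the form
$T(\eps)(g,h)=0$, where $T(\eps):M\to K$ is $\CC$-linear and is a
polynomial of degree at most $2$ in $\eps$.

The rank of $T(\eps)$ is maximal for all but at most $2\dim M$ values
of $\eps$. If $\varphi(m)>2\dim M$, it is maximal at some $\eps=k/m$ in
lowest terms. By Cramer's rule, every vector in the kernel at this
value extends to a polynomial family of vectors in $\ker T(\eps)$. We
have $\theta_0f\neq0$ because $B$ has a horizontal component. Lemmas
\ref{l:deform} and \ref{l:manin} give $V(k/m)=0$.
\end{proof}

Let $\eta>0$ be a small absolute constant. The interval $[1,\eta m]$
contains at least $\eta\varphi(m)-2^{\omega(m)}$ integers prime to $m$,
where $\omega(m)$ counts the prime factors of $m$. Choose $m_0\geq3$ so
that this number is at least $6$ for all $m\geq m_0$. Suppose that
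$m\geq m_0$ and $q_m\neq0$. We can then choose distinct fractions
$\eps_1,\dots,\eps_6\in(0,\eta]$ with denominator $m$, and non-zero
elements $P_i\in V(\eps_i)$ with logarithms $u_i$.

We call a rational function or an effective divisor \emph{small} if its
degree is at most $C(\eta b+c)$, where $C$ is absolute and $c$ depends
only on $E$. A form or an operator is small if its coefficients in the
coordinates $x,y$ are. Sums, products, quotients and derivatives of
small functions are small, with a larger $C$. Only an absolutely
bounded number of such operations occur below. So we may fix $\eta$
small enough, and then take $b$ large enough, for every small degree to
be less than $b/2$. A property holds \emph{along most of $B$} if it
holds along all the components outside a small curve. Thus a small
function that vanishes along most of $B$ is zero.

Let $Q$ be a small operator of order $d\leq2$ that kills $\Lambda$.
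Lemma \ref{l:local} gives:
\begin{equation}\label{eq:poles}
  \parbox{0.8\textwidth}{$r^{-1}f^{\eps_i}Qu_i\in K$ has order at least
  $1-d$ along most of $B$, and its poles elsewhere form a small
  divisor.}
\end{equation}
Indeed, the remaining poles come from $\Sigma$, from the poles of the
coefficients of $Q$, and from the pole of $f^{\eps_i}$ along
$H_\infty$, whose order is at most $\eta b$.

\begin{pro}\label{p:nofield}
There is no small vector field $\vartheta\neq0$ such that
$\vartheta f/f$ is small.
\end{pro}
\begin{proof}
Such a field is regular and tangent along most of $B$. If
$\vartheta j=0$, put $Q=\vartheta$. Otherwise normalize
$\vartheta j=1$ and put $Q=\vartheta^2+\nu$. In both cases $Q$ kills
$\Lambda$. Along most of $B$ it sends $f^{1-\eps_i}U$ to a function of
the same form. Hence the function in \eqref{eq:poles} is small and
vanishes along most of $B$, and $Qu_i=0$ for all $i$.

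In the first case this contradicts Lemma \ref{l:inj}. In the second it
contradicts Lemma \ref{l:kernel}, because the six functions
$r^{-1}\theta_0u_i$ are non-zero and belong to distinct characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
By Proposition \ref{p:bounded}, it suffices to reach a contradiction in
the situation just described.

\emph{Step 1: a choice of frame.} By \eqref{eq:poles} and Lemma
\ref{l:inj}, $\theta_0u_i$ is the product of $rf^{-\eps_i}$ and a
non-zero small function. Define algebraic functions $F$ and $G_i$ by
\[
  \frac{\theta_0u_i}{\theta_0u_1}=F^{\eps_1-\eps_i}G_i,
  \qquad G_1=G_2=1.
\]
The rational forms $\dlog F-\dlog f$ and $\dlog G_i$ are small. If
$dG_3\wedge dj\neq0$, put $\alpha=\dlog G_3$. Otherwise let $\alpha$ be
$dx$ or $dy$, chosen independent of $dj$. The frame $(\partial,\theta)$
dual to $(dj,\alpha)$ is small. Write
\[
  \psi_i=\theta u_i=F^{-\eps_i}gG_i,\qquad
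  \rho_i=(\partial^2+\nu)u_i,
\]
where $g$ does not depend on $i$, and put
\[
  s=\frac{\partial F}{F},\quad t=\frac{\theta F}{F},\quad
  \gamma_1=\frac{\partial g}{g},\quad\gamma_2=\frac{\theta g}{g},\quad
  v_i=\frac{\partial G_i}{G_i},\quad w_i=\frac{\theta G_i}{G_i}.
\]
These functions lie in $K$, and all but $s$ and $t$ are small.
Proposition \ref{p:nofield} says that
\begin{equation}\label{eq:indep}
  \text{if $\lambda$, $\mu$ and $\lambda s+\mu t$ are small, then
  $\lambda=\mu=0$.}
\end{equation}

Along most of $B$ the function $\psi_i$ has order exactly $-\eps_i$.
With $u_i=f^{1-\eps_i}U$, this means that $U\theta f$ is a unit. So $t$
has a simple pole there, and differentiating $u_i$ twice gives
\[
  \rho_i/\psi_i=-\eps_i\,s^2/t+\text{(regular)}.
\]
By \eqref{eq:poles}, the other poles of $\rho_i/\psi_i\in K$ form a
small divisor. Setting
$\Psi=(\rho_2/\psi_2-\rho_1/\psi_1)/(\eps_2-\eps_1)$, we obtain
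\[
  \rho_i=\psi_i\,(\eps_i\Psi+h+h_i),
\]
where $h$ and the $h_i$ are small and $h_1=h_2=0$.

\emph{Step 2: the compatibility equation.} Let $\psi=F^{-\eps}gG$ and
$\rho=\psi(\eps\Psi+h+H)$, and put $v=\partial G/G$ and
$w=\theta G/G$. After division by $\psi$, equation \eqref{eq:comp}
becomes
\begin{multline}\label{eq:master}
  A_2\eps^2-A_1\eps+A_0-\eps\,(2vs+w\Psi-Ht)\\
  +\partial v+v^2+2\gamma_1v-\theta H-(\gamma_2+w)H-hw=0,
\end{multline}
where
\begin{align*}
  A_2&=s^2+t\Psi,\\
  A_1&=\partial s+\theta\Psi+2\gamma_1s+\gamma_2\Psi-ht,\\
  A_0&=\partial\gamma_1+\gamma_1^2+\nu-\theta h-\gamma_2h.
\end{align*}
It holds for $(\eps,G,H)=(\eps_i,G_i,h_i)$. The cases $i=1,2$ give
\[
  A_2\eps^2-A_1\eps+A_0=(\eps-\eps_1)(\eps-\eps_2)A_2 .
\]
Since $A_0=\eps_1\eps_2A_2$ is small, so are $A_2$ and $A_1$. Therefore
\begin{equation}\label{eq:smallcomb}
  2v_is+w_i\Psi-h_it\quad\text{is small for every $i$.}
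\end{equation}

Suppose that $dG_3\wedge dj=0$. Then $w_3=0$, so $v_3=h_3=0$ by
\eqref{eq:indep}, and $A_2=0$ by \eqref{eq:master}. Hence
\eqref{eq:master} holds for every $\eps$ with $G=1$ and $H=0$. Lemmas
\ref{l:deform} and \ref{l:manin} give $P_1=0$, a contradiction.

Thus $\alpha=\dlog G_3$, which means that $v_3=0$ and $w_3=1$. By
\eqref{eq:smallcomb} we have $\Psi=\beta t+\kappa$ with $\beta$ and
$\kappa$ small. Then \eqref{eq:smallcomb} and \eqref{eq:indep} give
$v_i=0$ and $h_i=\beta w_i$ for all $i$. Moreover,
\begin{equation}\label{eq:conic}
  s^2+\beta t^2+\kappa t=A_2 .
\end{equation}
If $\beta$ were zero, $s^2$ would have at most a simple pole along most
of $B$. Then $s$ would be regular there, hence small, against
\eqref{eq:indep}. So $\beta\neq0$, and $s$ has a simple pole along most
of $B$.

For $v=0$ and $H=\beta w$, equation \eqref{eq:master} is equivalent to
\begin{equation}\label{eq:ric}
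  \theta w+w^2+(p_0+\eps p_1)w=(\eps-\eps_1)(\eps-\eps_2)p_2,
\end{equation}
where $p_0=(\theta\beta+\beta\gamma_2+h)/\beta$, $p_1=\kappa/\beta$ and
$p_2=A_2/\beta$. Since $\partial w_i=\theta v_i=0$, applying
$\partial$ gives
\begin{equation}\label{eq:dric}
  (\partial p_0+\eps_i\,\partial p_1)\,w_i
  =(\eps_i-\eps_1)(\eps_i-\eps_2)\,\partial p_2 .
\end{equation}

\emph{Step 3: we have $\partial p_0=\partial p_1=\partial p_2=0$.} By
\eqref{eq:dric} with $i=3$, it is enough to prove that the polynomial
$l(\eps)=\partial p_0+\eps\,\partial p_1$ is zero. Suppose it is not.
Then, for at least five indices, $l(\eps_i)\neq0$ and $w_i=W(\eps_i)$,
where
\[
  W(\eps)=(\eps-\eps_1)(\eps-\eps_2)\,\partial p_2/l(\eps)\in K(\eps).
\]
Multiplied by $l^2$, equation \eqref{eq:ric} for $W$ and the equation
$\partial W=0$ have degree at most $4$ in $\eps$. So they hold
identically.

If $\partial p_1=0$, the coefficient of $\eps^4$ gives $W=0$, whereas
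$W(\eps_3)=w_3=1$. Hence $\partial p_1\neq0$ and
\[
  W=W_0+\eps W_1+\frac{\mu}{\eps-e}
\]
with $W_0$, $W_1$, $\mu$ and $e$ small. The double poles at $\eps=e$ in
the two identities give $\mu(\mu+\theta e)=0$ and
$\mu\,\partial e=0$. Put $\Pi=1$ if $\mu=0$, and $\Pi=\eps-e$
otherwise. Then $\partial\Pi=0$ and $W=W_0+\eps W_1+\theta\Pi/\Pi$.
For the five indices,
\[
  \dlog G_i=(W_0+\eps_iW_1)\,\alpha+\dlog\Pi(\eps_i).
\]
Two of these equalities show that $W_0\alpha=\dlog G'$ and
$W_1\alpha=\dlog G''$ for some $G',G''\in\Kb^*$.

Now $G=G'(G'')^{\eps}\Pi$ and $H=\beta W$ satisfy \eqref{eq:master}
identically in $\eps$. The corresponding $\psi$ and $\rho$ are products
of $(F/G'')^{-\eps}$ and polynomials in $\eps$. We have
$\theta\log(F/G'')=t-W_1\neq0$, because $t$ is not small. At each of
the five values $\eps_i$, the pair $(\psi,\rho)$ is a non-zero constant
multiple of $(\psi_i,\rho_i)$. Lemmas \ref{l:deform} and \ref{l:manin}
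give $P_i=0$, a contradiction.

\emph{Step 4: two identities.} Apply
$2s\,\partial-(2\beta t+\kappa)\theta$ to \eqref{eq:conic}, and use
$\partial t=\theta s$ together with
$(2\beta t+\kappa)^2=-4\beta s^2+4\beta A_2+\kappa^2$. Along most of
$B$ we get
\[
  4s^2(\partial s+\beta\,\theta t)
  =-2st^2\,\partial\beta+2\beta t^3\,\theta\beta+O(f^{-2}).
\]
Since $\beta t^2=-s^2+O(f^{-1})$, the function
\[
  \partial s+\beta\,\theta t-\frac{\partial\beta}{2\beta}\,s
  +\frac{\theta\beta}{2}\,t
\]
is regular along most of $B$, hence small. On the other hand, the
smallness of $A_1$ says that
\[
  \partial s+\beta\,\theta t+2\gamma_1s+(\theta\beta+\beta\gamma_2-h)\,t
\]
is small. Applying \eqref{eq:indep} to the difference, we find
\begin{equation}\label{eq:two}
  \gamma_1=-\frac{\partial\beta}{4\beta},\qquad
  \frac h\beta=\frac{\theta\beta}{2\beta}+\gamma_2 .
\end{equation}

\emph{Step 5: conclusion.} By \eqref{eq:two},
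\[
  p_0=\frac32\,\frac{\theta\beta}{\beta}+2\gamma_2
  \qquad\text{and}\qquad
  \partial\gamma_2=\theta\gamma_1
  =-\frac14\,\partial\Big(\frac{\theta\beta}{\beta}\Big).
\]
Hence $\partial(\theta\beta/\beta)=\partial p_0=0$. So $\partial$ kills
$\theta\beta/\beta$, $\gamma_2$ and $h/\beta$, as well as $p_2$. The
equality $A_0=\eps_1\eps_2A_2$ becomes
$\partial\gamma_1+\gamma_1^2+\nu=\lambda\beta$, where
\[
  \lambda=\eps_1\eps_2p_2+\theta\Big(\frac h\beta\Big)
  +\frac h\beta\Big(\frac{\theta\beta}{\beta}+\gamma_2\Big)
\]
satisfies $\partial\lambda=0$. Put $\sigma=\sqrt{-\lambda\beta}$. By
\eqref{eq:two} we have $\partial\sigma=-2\gamma_1\sigma$. Therefore
$R=\gamma_1+\sigma$ satisfies
\[
  \partial R+R^2+\nu=\lambda\beta+\sigma^2=0 .
\]
As $\partial$ kills the non-constant function $G_3$, this contradicts
Lemma \ref{l:riccati}.
\end{proof}

\section{The characters of order at least four}\label{s:four}

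\begin{thm}\label{th:four}
There are an absolute constant $C_0$ and a constant $b'(E)$ such that
$q_m\leq C_0$ whenever $m\geq4$ and $b\geq b'(E)$.
\end{thm}

We shall show that if $q_m$ is large, then a large part of $B$ is
tangent to a vector field of small degree.

\subsection{An inequality for osculating spaces}

Take $\eps=1/m$ and $a=1-\eps\geq3/4$. Let $u_1,\dots,u_q$ be the
logarithms of a basis of $V(\eps)$, and put
$\mathbf v=(rf^a)^{-1}(u_1,\dots,u_q)$. Let $I$ be the annihilator of
$(rf^a)^{-1}\Lambda$ in $K[\partial_x,\partial_y]$, and let $I_k$ be
its part of order at most $k$. By Lemma \ref{l:manin},
$N_k=I_k\mathbf v$ is a subspace of $K^q$. Let
$\mathcal N_k\subset\Oo_{\PP^2}^{\,q}$ be the saturated subsheaf that
it defines, and put $d_k=-\deg\mathcal N_k\geq0$.

We regard symbols as binary forms, and denote a vector field and its
symbol by the same letter. Let $R=\bigoplus R_k$ be the ring of symbols
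over $K$. Let $\mathfrak b\subset R$ be the ideal of symbols of the
operators in $I$ that kill $\mathbf v$, and put
$e_k=\dim R_k/\mathfrak b_k$. For $k\geq2$, every element of $R_k$ is
the symbol of an element of $I_k$. Hence
$N_k/N_{k-1}\simeq R_k/\mathfrak b_k$.

Let $\mathcal G_k$ be the torsion-free quotient of $\Oo^{k+1}$ with
generic fibre $R_k/\mathfrak b_k$, where the monomials in
$\partial_x,\partial_y$ are taken as a basis. Then
$\deg\mathcal G_k\geq0$. For an irreducible curve $\Gamma$, the symbols
of the elements of $I_k$ that are regular along $\Gamma$ generate a
submodule of the stalk of $\mathcal G_k$ at $\Gamma$. Let
$\ell_k(\Gamma)$ be its colength. Put
$\ell_k=\sum\ell_k(\Gamma)\deg\Gamma$, the sum being over the
components of $B$ outside $\Sigma$. Below, $O(1)$ denotes a quantity
bounded in terms of $E$ and of the orders of the operators considered.

\begin{lem}\label{l:ineq}
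We have $d_1\leq(1-a)b+O(1)$. For $k\geq2$ we have $\ell_k\leq2b$ and
\[
  d_k-d_{k-1}\leq\ell_k-e_k\,ab-\deg\mathcal G_k+O(1).
\]
\end{lem}
\begin{proof}
Let $Q\in I_k$ be regular along $\Gamma$. By Lemma \ref{l:local},
$Q\mathbf v$ is regular along $\Gamma$ if $\Gamma\not\subset\Sigma$. It
has order at least $-O(1)$ if $\Gamma\subset\Sigma$, and at least
$ab-O(1)$ if $\Gamma=H_\infty$. So the subsheaf of $\mathcal G_k$
generated by regular symbols, twisted by a line bundle of degree
$ab-O(1)$, maps to $\mathcal N_k/\mathcal N_{k-1}$, and the map is
generically bijective. Taking degrees gives the inequality, with the
sum of $\ell_k(\Gamma)\deg\Gamma$ over all curves in place of $\ell_k$.

The ideal $I$ is obtained from the annihilator of $\Lambda$ by
conjugation with $rf^a$. Since $\dlog(rf^a)$ has only simple poles,
$\ell_k(\Gamma)=O(1)$ for $\Gamma\subset\Sigma$. For
$\Gamma\not\subset B\cup\Sigma$, the conjugates of $\theta_0$ and
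$\partial_0^2+\nu$ show that $\ell_k(\Gamma)=0$.

Now let $\Gamma\subset B$ lie outside $\Sigma$. If $\Gamma$ is
horizontal, the field
$\tau=\partial_0-(\partial_0f/\theta_0f)\theta_0$ is regular along
$\Gamma$ and kills $f$. In this case we conjugate $f\theta_0$ and
$\tau^2+\nu$. If $\Gamma$ is vertical, we conjugate $\theta_0$ and
$f^2(\partial_0^2+\nu)$. The conjugates are regular, so the regular
symbols contain the ideal
\begin{equation}\label{eq:symbols}
  (f\theta_0,\ \tau^2)\ \text{ if $\Gamma$ is horizontal},\qquad
  (\theta_0,\ f^2\partial_0^2)\ \text{ if $\Gamma$ is vertical}.
\end{equation}
Both ideals have colength $2$ in degree $k$. Hence $\ell_k\leq2b$.

Finally, $N_1$ is spanned by $(rf^a)^{-1}(\theta_0u_i)_i$. This vector
has at most simple poles along $B$ outside $\Sigma$, bounded poles
along $\Sigma$, and order at least $ab-O(1)$ along $H_\infty$. This
gives the bound on $d_1$.
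\end{proof}

\subsection{Proof of Theorem \ref{th:four}}

Let $J\geq3$ be a large absolute constant, and suppose that
$q\geq\binom{J^4+2}{2}$. The $u_i$ are linearly independent modulo
$\Lambda$, so $\sum e_k\geq q+2$. Hence $e_k\geq1$ for $k\leq J^4$.

If $\mathfrak b_3=0$, then $e_2+e_3=7$, and Lemma \ref{l:ineq} gives
\[
  0\leq d_3\leq(5-8a)b+O(1)\leq-b+O(1).
\]
So $e_3\leq3$ for large $b$. Recall that a non-zero space $Z$ of binary
forms of degree $k$ satisfies $\dim R_1Z\geq\dim Z+1$, with equality
only if $Z$ consists of all the multiples of one form. Thus $e_k$ is
non-increasing for $k\geq3$, and two consecutive terms among
$e_J,e_{J^2},e_{J^3},e_{J^4}$ are equal. We obtain
$k_0\in\{J,J^2,J^3\}$ and a form $p$ of degree $e\in\{1,2,3\}$ with
\[
  \mathfrak b_k=p\,R_{k-e}\qquad\text{for }k_0\leq k\leq Jk_0 .
\]

Normalize the coefficients of $p$ to be coprime polynomials, of maximal
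degree $\delta$. By Gauss's lemma, $\deg\mathcal G_k=(k-e+1)\delta$ in
this range. Average the inequality of Lemma \ref{l:ineq} over
$k_0<k\leq Jk_0$, using $d_{Jk_0}\geq0$ and $d_{k_0}\leq2k_0b+O(1)$.
For some $k$ in the range,
\begin{equation}\label{eq:avg}
  e\,ab+J\delta\leq\ell_k+\frac{2b}{J-1}+O(1).
\end{equation}
From now on, \emph{small} means of size or degree at most
$Cb/J+O(1)$, with $C$ absolute. By \eqref{eq:avg}, $\delta$ is small.

Factor $p=\prod p_i^{m_i}$ over $K$, and let $n_i$ be the degree of the
form $p_i$. Discard from $B$ a small curve containing the components in
$\Sigma$ and the zeros of the relevant discriminants and resultants.
Along each remaining component $\Gamma$, the $p_i$ then stay squarefree
and pairwise coprime. They also stay prime to $\theta_0$, except for a
$p_i$ proportional to $\theta_0$. Let $b_i$ be the total degree of the
remaining components $\Gamma$ whose tangent vector divides
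$p_i|_\Gamma$.

Adjoin $p$ to the ideals \eqref{eq:symbols}. Since $k>e$, we see that
$\ell_k(\Gamma)=0$ if $\Gamma$ is counted in no $b_i$. If $\Gamma$ is
counted in $b_i$, then $\ell_k(\Gamma)\leq m_i$ when $\Gamma$ is
horizontal, and $\ell_k(\Gamma)\leq2$ when it is vertical. As
$e=\sum m_in_i$, inequality \eqref{eq:avg} shows that one of the
following holds for some $i$, up to a small error.

\emph{Case 1: $p_i$ is proportional to $\theta_0$ and $b_i\geq ab/2$.}
The function $(rf^a)^{-1}\theta_0u_1\in K$ is non-zero by Lemma
\ref{l:inj}. Its polar divisor has degree at most $b-b_i+O(1)$, and it
vanishes to order at least $ab-O(1)$ along $H_\infty$. So $3ab/2\leq b$
up to a small error. Since $3a/2\geq9/8$, this is impossible when $J$,
and then $b$, are large.

\emph{Case 2: $p_i$ is not proportional to $\theta_0$ and
$b_i\geq n_iab$.} As $b_i\leq b$, we have $n_i=1$. So $p_i$ is
proportional to a small vector field $\vartheta$ with $\vartheta j=1$.
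For $P\in V(\eps)$ consider the rational function
$(rf^a)^{-1}(\vartheta^2+\nu)u_P$. Up to small errors, its polar
divisor has degree at most $2(b-b_i)\leq b/2$, and it vanishes to order
at least $ab\geq3b/4$ along $H_\infty$. Hence it is zero. Lemmas
\ref{l:inj} and \ref{l:kernel} give $q\leq4$, a contradiction.

The theorem follows with $C_0=\binom{J^4+2}{2}$.\qed

\section{Applications}\label{s:app}

\subsection*{The Mordell--Weil groups}

\begin{thm}\label{th:main}
There are integers $N$ and $c$, depending only on $E$, such that for
every squarefree $f$ whose curve has a horizontal component,
$E(K_n)=E(K_{\gcd(n,N)})$ for all $n$, and $\rank E(K_n)\leq c$ for all
$n$ prime to $6$.
\end{thm}
\begin{proof}
The monodromy group of $E$ has finite index in $SL_2(\ZZ)$, so its
commutator subgroup contains a hyperbolic element. Such an element has
finitely many fixed points in $(\QQ/\ZZ)^2$. Hence the torsion of $E$
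over the maximal abelian extension of $K$ is finite, say of order $T$.

Let $N_1$ be the least common multiple of the positive integers less
than $m(E)$, and let $\sigma$ generate $\operatorname{Gal}(K_n/K)$. By
Theorem \ref{th:large}, $\sigma^{N_1}$ acts trivially on $E(K_n)$
modulo torsion. Its orbits therefore have at most $T$ elements. So
$\sigma^N$ acts trivially for $N=N_1\cdot T!$, and its fixed field is
$K_{\gcd(n,N)}$.

Restrict to a very general line and apply the injection in the proof of
Lemma \ref{l:manin}. This embeds $V(\eps)$ in the first cohomology of a
local system of rank $2$ on a sphere with at most $b+\deg\Sigma$
punctures. Hence $q_m\leq2(b+\deg\Sigma)$. Together with Theorem
\ref{th:four}, this bounds $q_m$ in terms of $E$ for all $m\geq4$ and
all $b$. Since $q_m=0$ for $m\geq m(E)$, formula \eqref{eq:rank} gives
the second assertion.
\end{proof}

For arbitrary $n$ the same argument gives
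\[
  \rank E(K_n)\leq\rank E(K_2)+\rank E(K_3)+c .
\]
So any unbounded growth of the rank over these cyclic multiple planes
must already take place over the double or the triple planes.

\subsection*{The generic Weierstrass equation}

Let $E$ be the curve $Y^2=X^3+xX+y$. The affine threefold defined by
this equation is isomorphic to $\CC^3$. So the coordinate ring of the
affine curve over $K$ is factorial, and $E(K)=0$. The vertical curves
in the affine plane are $x=0$, $y=0$ and $y^2=\lambda x^3$ with
$\lambda\neq0$.

Theorem \ref{th:main} therefore provides an integer $N$ with the
following property. If $n$ is prime to $N$, and $f$ is a squarefree
polynomial with an irreducible factor that does not define one of these
curves, then
\[
  Y^2=X^3+xX+y
\]
has no solution in $\CC(x,y,f^{1/n})$.

\end{document}
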